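\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[a4paper,margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\bP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\tX}{\widetilde X}
\newcommand{\tf}{\tilde f}
\newcommand{\tk}{\tilde\kappa}
\newcommand{\ddbar}{\sqrt{-1}\,\partial\bar\partial}
\DeclareMathOperator{\gr}{gr}
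\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\ddiv}{div}

\title{Deformations of fibered log Calabi--Yau pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bakker, DeVleming, Filipazzi, Laza, Li, Svaldi, Wang and Zhao proved that fibrations on a smooth $K$-torsion variety with $H^2(X,\cO_X)=0$ survive small deformations. We prove this for K\"ahler klt Calabi--Yau pairs over an arbitrary, possibly non-reduced, base, and we replace the vanishing assumption by a Hodge theoretic condition that is necessary and sufficient. The criterion holds for log canonical Calabi--Yau fibrations with pseudo-effective log canonical class and no vertical log canonical center. It fails for a normal Gorenstein log canonical Calabi--Yau threefold.
\end{abstract}

\maketitle
\tableofcontents

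\section{Introduction}

We work with complex analytic spaces. The base of a family is a germ $(0\in T)$, which may be singular or non-reduced.

\medskip

A fibration $f\colon X\to Y$ on a variety with torsion canonical class need not persist when $X$ is deformed. Elliptic K3 surfaces and products of tori show this. In those examples the cause is visible in cohomology: the class of a polarization of $Y$ does not stay of type $(1,1)$ on the deformations of $X$. One would like to know whether this is the only obstruction.

\medskip

Elliptic fibrations were treated by Wilson \cite{Wil} in dimension three and by Koll\'ar \cite{Kol15} in all dimensions, with log terminal singularities allowed. Matsushita \cite{Mat} treated Lagrangian fibrations; see \cite[\S2]{OR} for locally trivial deformations of singular symplectic varieties. The work closest to ours is that of Bakker, DeVleming, Filipazzi, Laza, Li, Svaldi, Wang and Zhao \cite{BDF}. They prove that on a \emph{smooth} $K$-torsion variety every fibration deforms if $H^2(X,\cO_X)=0$, and that in general semiampleness of a line bundle deforms up to homological equivalence. Their proof uses $T^1$-lifting and the Beauville--Bogomolov decomposition. It depends on unobstructedness, which already fails for Calabi--Yau varieties with canonical singularities \cite{Gro}.

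\medskip

Our first result removes the smoothness assumption and allows a boundary. Deformations of pairs are defined in Section~\ref{sec:2}. They include all locally stable families and, when $X$ is Gorenstein and $\Delta=0$, all flat deformations.

\begin{theorem}[cf.\ Corollaries \ref{cor:van} and \ref{cor:L}]\label{thm:A}
Let $(X,\Delta)$ be a compact K\"ahler klt pair with $K_X+\Delta\sim_\Q0$, and let $\pi\colon\cX\to(0\in T)$ be a deformation of it.
\begin{enumerate}
\item If $H^2(X,\cO_X)=0$, then every fibration of $X$ onto a K\"ahler space deforms over $T$.
\item If $\cL$ is a line bundle on $\cX$ and $\cL|_X$ is semiample, then the fibration defined by $\cL|_X$ deforms over $T$, and $\cL|_X$ extends to a $\pi$-semiample line bundle.
\end{enumerate}
\end{theorem}

This is a special case of an exact criterion. The criterion does not require $Y$ to be projective, and it needs the Calabi--Yau condition only along the fibers.

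\begin{theorem}[cf.\ Theorem \ref{thm:main}]\label{thm:B}
Let $(X,\Delta)$ be a compact K\"ahler lc pair and $f\colon X\to Y$ a fibration onto a K\"ahler space. Assume that $K_X+\Delta\sim_\Q f^*D$ with $D$ pseudo-effective, and that every lc center dominates $Y$. Let $\pi\colon\cX\to(0\in T)$ be a deformation of $(X,\Delta)$. Then $f$ deforms over $T$ if and only if some K\"ahler class of $Y$ is the value at $0$ of an element in the kernel of
\[
H^2(Y,\C)\otimes\cO_{T,0}\longrightarrow (R^2\pi_*\cO_\cX)_0 .
\]
\end{theorem}

One may ask for the same statement for all lc Calabi--Yau varieties. This is false: Example~\ref{ex:lc} gives a normal Gorenstein lc threefold with $K_X\sim0$ and $H^1(X,\cO_X)=H^2(X,\cO_X)=0$ that has a fibration which does not deform. Further examples show that neither pseudo-effectivity nor relative triviality of $K_X+\Delta$ can be dropped. We do not treat non-normal $X$.

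\medskip

For $D$ ample, Theorem~\ref{thm:B} shows that the log canonical model of a klt pair with $K_X+\Delta$ semiample deforms flatly over any base (Corollary~\ref{cor:can}). The point here is that $T$ may be non-reduced. Infinitesimal extension of pluricanonical forms in one-parameter families was studied by Levine \cite{Lev} and Cao--P\u aun \cite{CP}. For invariance of plurigenera and log plurigenera in smooth K\"ahler families, see \cite{LPWZ,LW,HL}.

The preprints \cite{OA1,OA2} announce generalized abundance for projective klt pairs and for compact K\"ahler manifolds. Applied to a very general fiber, this offers another approach to semiampleness over a reduced base. It concerns line bundles on one variety at a time, so it does not see nilpotents in $T$ or transcendental classes on $Y$. We use neither these results nor the Minimal Model Program.

\medskip

The proof works directly with the obstruction to extending $f$ across a small extension of Artinian rings. This obstruction is a derivation $\theta\colon\cO_Y\to R^1f_*\cO_X$, as in the approach of Horikawa followed in \cite{Kol15}. Since the log volume form deforms, $\theta$ satisfies a differential equation over an open subset of $Y$, which prescribes its divergence for a Hodge metric. We derive this equation from the vanishing of obstruction classes in de Rham cohomology, an idea that goes back to Bloch \cite{Blo}. The Hodge condition says that the contraction of $\theta$ with a K\"ahler form is $\bar\partial$-exact. Integration by parts, modeled on an argument of Demailly \cite{Dem02}, then forces $\theta=0$.

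\medskip

{\it Structure of the paper.} Section~\ref{sec:2} proves the criterion and its corollaries. Section~\ref{sec:3} contains the counterexamples.

\section{Deforming log Calabi--Yau fibrations}\label{sec:2}

A \emph{fibration} is a proper morphism $f\colon X\to Y$ of connected normal spaces with $f_*\cO_X=\cO_Y$. A $\Q$-Cartier divisor is \emph{pseudo-effective} if its pullback to a resolution is. A K\"ahler form $\omega_Y$ on $Y$ is given by smooth strictly plurisubharmonic (psh) local potentials $\rho_j$ with
\[
\rho_j-\rho_k=g_{jk}+\bar g_{jk},\qquad g_{jk}\ \text{holomorphic}.
\]
The $g_{jk}$ define a class $\gamma\in H^1(Y,\cO_Y/\C)$. Its image in $H^2(Y,\C)$ is the K\"ahler class, up to a nonzero constant that we ignore.

Let $(X,\Delta)$ be a compact lc pair, with $\Delta$ an effective $\Q$-divisor, and put $X^\circ=X_{\rm reg}\setminus\Supp\Delta$. A \emph{deformation of $(X,\Delta)$} is a flat proper morphism $\pi\colon\cX\to(0\in T)$ with $\cX_0=X$ and the following property. For some $m>0$, the sheaf $\cO_X(m(K_X+\Delta))$ extends to a line bundle $\cK$ on $\cX$, and its identification with $\omega_X^{\otimes m}$ on $X^\circ$ extends to an isomorphism $\cK\cong\omega_{\cX/T}^{\otimes m}$ near $X^\circ$. For a locally stable family one takes $\cK=\omega^{[m]}_{\cX/T}(m\Delta_\cX)$.

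We say that $f$ \emph{deforms over $T$} if there are a flat proper $\phi\colon\cY\to T$ with $\cY_0=Y$ and a $T$-morphism $\psi\colon\cX\to\cY$ restricting to $f$.

\begin{setup}\label{setup}
The pair $(X,\Delta)$ is lc, and $X$ is compact and bimeromorphic to a K\"ahler manifold. The map $f\colon X\to Y$ is a fibration onto a K\"ahler space, and every lc center of $(X,\Delta)$ dominates $Y$. There is a pseudo-effective $\Q$-Cartier $\Q$-divisor $D$ on $Y$ with $K_X+\Delta\sim_\Q f^*D$. Finally, $\pi\colon\cX\to(0\in T)$ is a deformation of $(X,\Delta)$.

We take $m$ so divisible that $N=\cO_Y(mD)$ is a line bundle and $\cK|_X=f^*N$. We put $\cE=R^1f_*\cO_X$, $n=\dim X$, $p=\dim Y$ and $d=n-p$.
\end{setup}

\begin{theorem}\label{thm:main}
In Setup~\ref{setup}, the following are equivalent.
\begin{enumerate}
\item The fibration $f$ deforms over $T$.
\item For some K\"ahler class $\kappa$ on $Y$, there is $\tk\in H^2(Y,\C)\otimes\cO_{T,0}$ with $\tk(0)=\kappa$ such that $f^*\tk$ maps to zero in $(R^2\pi_*\cO_\cX)_0$.
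\item The same holds for every K\"ahler class on $Y$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:van}
In Setup~\ref{setup}, if $H^2(X,\cO_X)=0$ or $H^1(Y,\cE)=0$, then $f$ deforms over $T$.
\end{corollary}

\begin{corollary}\label{cor:L}
In Setup~\ref{setup}, let $\cL$ be a line bundle on $\cX$ with $\cL^{k}|_X\cong f^*H$, where $k>0$ and $H$ is ample. Then $f$ deforms to $\psi\colon\cX\to\cY$. Moreover, there are a line bundle $\cM$ on $\cX$ and a $\phi$-ample line bundle $\mathcal H$ on $\cY$ with $\cM|_X\cong\cL|_X$ and $\cM^k\cong\psi^*\mathcal H$. If $H^1(X,\cO_X)=0$, then $\cM\cong\cL$.
\end{corollary}

\begin{corollary}\label{cor:can}
Let $(X,\Delta)$ be a compact K\"ahler klt pair with $K_X+\Delta$ semiample, and let $\pi\colon\cX\to(0\in T)$ be a deformation of it. Take $m$ sufficiently divisible. Then $\cK$ is $\pi$-semiample, and for $k\gg0$ the sheaf $\pi_*\cK^k$ is free at $0$ and commutes with base change.
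\end{corollary}

\subsection{The canonical cover}\label{ss:cover}

Fix a projective resolution $\nu\colon Y'\to Y$. Fix also a modification $X'\to X$ such that $X'$ is a compact K\"ahler manifold and maps holomorphically to $Y'$.

Let $s$ be a meromorphic section of $N$ over a connected open set $U\subset Y$. We use two cases: either $U$ is small and $s$ is a generator, or $U=Y$ and $s=s_D$ has divisor $mD$. We view $s$ as a meromorphic $m$-canonical form on $f^{-1}(U)$. Let $\Sigma$ be the union of $\Supp\Delta$, the preimage of $\Supp\ddiv s$, and the set of codimension at least two over which $X'\to X$ is not an isomorphism.

The $m$-th roots of $s$ form an \'etale $\mu_m$-cover $V\to f^{-1}(U)\setminus\Sigma$. It carries a tautological $n$-form $\Omega$ with $\Omega^m=s$. Normalize $X'$ in this cover and resolve equivariantly. This gives a proper map $q\colon\tX\to f^{-1}(U)$ from a possibly disconnected K\"ahler manifold, in which $Z=\tX\setminus V$ is a simple normal crossing (snc) divisor. Put
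\[
\tf=f\circ q,\qquad B=\tfrac1m\tf^*\ddiv s-\ddiv\Omega,\qquad P=B^{=1}.
\]
The divisor $B$ is supported on $Z$, and $K_{\tX}+B=q^*(K_X+\Delta)$. Hence its coefficients are at most $1$, and each stratum of $P$ maps onto an lc center (cf.\ \cite[5.20]{KM98}). In particular, \emph{every stratum of $P$ dominates $U$}.

A superscript $\chi$ denotes the part on which $\mu_m$ acts as it does on $\Omega$. If $s$ is a generator, then
\begin{equation}\label{eq:eigen}
(q_*\omega_{\tX}(P))^\chi=(q_*\omega_{\tX}(Z))^\chi=\cO_X\cdot\Omega .
\end{equation}
Indeed, $\Omega$ is a section of $\omega_{\tX}(P)$. Conversely, a section of the middle sheaf is $u\Omega$, with $u$ meromorphic on $X$ and holomorphic off $\Sigma$. Consider a general point of a component $\{z_1=0\}$ of $\Delta$, with coefficient $b\in(0,1]$. There $\Omega$ is a unit times $z_1^{1-b}\,\frac{dz_1}{z_1}\wedge dz_2\wedge\dots\wedge dz_n$. Since $1-b<1$, the function $u$ has no pole along this component. By normality it is holomorphic.

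We use the following form of Koll\'ar's torsion-freeness theorem \cite{Kol86}.
\begin{itemize}
\item[(TF)] Let $g\colon M\to U$ be a proper morphism from a K\"ahler manifold to a reduced space, and let $P$ be a reduced snc divisor on $M$. If every component of $M$ and every stratum of $P$ maps onto a component of $U$, then all $R^ig_*\omega_M(P)$ are torsion-free.
\end{itemize}
For $P=0$, which suffices for klt pairs, this is due to Takegoshi \cite{Tak}. In general it is \cite[Theorem~1.1]{CCM} with both line bundles trivial.

\begin{lemma}\label{lem:basic}
In Setup~\ref{setup}, the following hold.
\begin{enumerate}
\item The sheaf $\cE$ is torsion-free, and $Y$ has rational singularities.
\item For all $i$, the map $H^i(Y,\cO_Y)\to H^i(X,\cO_X)$ is injective, and the map $H^i(Y,\C)\to H^i(Y,\cO_Y)$ is surjective.
\item The map $H^1(X,\C)\to H^1(X,\cO_X)$ is surjective.
\end{enumerate}
\end{lemma}

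\begin{proof}
(1) Both claims are local on $Y$, so let $s$ be a generator. By \eqref{eq:eigen} and the Leray spectral sequence, $\cE$ embeds in $R^1\tf_*\omega_{\tX}(P)$. This sheaf is torsion-free by (TF).

Write $\tf=\nu\circ g$ and $\mathcal G=g_*\omega_{\tX}(P)$. Koll\'ar's argument gives $R^i\nu_*\mathcal G=0$ for $i>0$, as follows. The sheaf $R^1\nu_*\mathcal G$ is a torsion subsheaf of $R^1\tf_*\omega_{\tX}(P)$, so it vanishes. For $i\ge2$, shrink $U$, take a general sufficiently $\nu$-ample divisor $H$, and put $M=g^{-1}(H)$. Applying (TF) to $g$ shows that
\[
0\to\mathcal G\to\mathcal G(H)\to g_*\omega_M(P|_M)\to0
\]
is exact. By Serre vanishing, $R^i\nu_*\mathcal G\cong R^{i-1}\nu_*g_*\omega_M(P|_M)$. The maps $M\to H\to\nu(H)$ again satisfy the hypotheses of (TF), and $H\to\nu(H)$ is bimeromorphic. So this sheaf vanishes by induction on the dimension.

Multiplication by $\Omega$ now gives morphisms $\cO_Y\to R\nu_*\cO_{Y'}\to R\nu_*\mathcal G^\chi=\cO_Y\cdot\Omega$ whose composite is an isomorphism. By Kov\'acs' criterion \cite[Theorem~1]{Kov}, the existence of a left inverse to the first arrow implies that $Y$ has rational singularities. The proof of that criterion uses only duality and Grauert--Riemenschneider vanishing, so it applies to complex spaces.

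(2) We have $H^i(Y,\cO_Y)=H^i(Y',\cO_{Y'})$. This group injects into $H^i(X',\cO_{X'})$, because $X'\to Y'$ is a surjection of compact K\"ahler manifolds. The injection factors through $H^i(X,\cO_X)$.

Mixed Hodge theory for compact K\"ahler spaces \cite{Fuj} shows that $H^i(Y,\C)$ surjects onto $\mathbb H^i(Y,\underline\Omega^0_Y)$. The latter surjects onto $H^i(Y',\cO_{Y'})$, since the isomorphism $H^i(Y,\cO_Y)\to H^i(Y',\cO_{Y'})$ factors through it.

(3) Identify $\cO/\mathbb R$ with the sheaf of pluriharmonic functions. These functions descend along $X'\to X$, since $X$ is normal. Hence $H^1(X,\cO_X/\mathbb R)$ injects into $H^1(X',\cO_{X'}/\mathbb R)$. The map $H^1(\cO)\to H^1(\cO/\mathbb R)$ is zero on $X'$ by Hodge theory, so it is zero on $X$.
\end{proof}

For an Artinian quotient $A$ of $\cO_{T,0}$, write $X_A$ and $\cK_A$ for the restrictions of $\cX$ and $\cK$. We regard $\cO_{X_A}$ and $\cK_A$ as sheaves on $X$. Throughout, $A'\to A$ is a small extension of such quotients, with kernel $\C\epsilon$.

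We recall an observation of Du Bois--Jarraud \cite{DJ}. If $H^i(M,\C)\to H^i(M,\cO_M)$ is surjective, then so is $H^i(M,\C)\otimes A\to H^i(M,\cO_{M_A})$ for every flat deformation $M_A$, by induction on the length of $A$. With Lemma~\ref{lem:basic}, this has three consequences.
\begin{itemize}
\item[(H1)] Multiplication by $\epsilon$ embeds $H^2(X,\cO_X)$ in $H^2(X,\cO_{X_{A'}})$.
\item[(H2)] For any flat proper deformation $\phi\colon\cY\to T$ of $Y$, the module $(R^i\phi_*\cO_\cY)_0$ is free, commutes with base change, and is a quotient of $H^i(Y,\C)\otimes\cO_{T,0}$.
\item[(H3)] If $f$ deforms to $X_A\to Y_A$, then $H^2(Y,\cO_{Y_A})\to H^2(X,\cO_{X_A})$ is injective.
\end{itemize}
Here (H3) follows from (H1) and Lemma~\ref{lem:basic}(2), by induction on the length.

\subsection{Vanishing of the obstruction}

Consider the condition
\begin{equation}\tag{$*_A$}
f_*\cO_{X_A}\to\cO_Y\quad\text{and}\quad f_*\cK_A\to N\quad\text{are surjective.}
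\end{equation}
Suppose that it holds. By the usual base change criterion, both direct images are flat over $A$ and reduce to $\cO_Y$ and $N$ modulo $\mathfrak m_A$. Thus $Y_A=(Y,f_*\cO_{X_A})$ is a flat deformation of $Y$, the map $f$ extends to $X_A\to Y_A$, and $\cK_A$ is the pullback of a line bundle on $Y_A$ (cf.\ \cite[11.4]{KM92}).

The extension $A'\to A$ gives connecting maps $f_*\cO_{X_A}\to\cE$ and $f_*\cK_A\to\cE\otimes N$. They are $A'$-linear, so they factor through maps
\[
\theta\colon\cO_Y\to\cE,\qquad \theta_N\colon N\to\cE\otimes N .
\]
Condition $(*_{A'})$ holds as soon as both vanish. The map $\theta$ is a derivation, and $\theta_N(us)=\theta(u)s+u\theta_N(s)$. For a local generator $s$ of $N$, put $\delta(s)=\frac1m\theta_N(s)/s$, a local section of $\cE$. For a unit $t$ we then have
\begin{equation}\label{eq:gauge}
\delta(ts)=\delta(s)+\tfrac1m\,\theta(t)/t .
\end{equation}

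The heart of the proof is the following statement.

\begin{proposition}\label{prop:main}
Assume $(*_A)$. Let $\gamma\in H^1(Y,\cO_Y/\C)$ be the class of a K\"ahler form. If $\theta(\gamma)=0$ in $H^1(Y,\cE)$, then $\theta=0$ and $\theta_N=0$. In particular, $(*_{A'})$ holds.
\end{proposition}

We now use the global cover of \S\ref{ss:cover}, with $s=s_D$. Choose a dense Zariski open set $Y^\circ\subset Y_{\rm reg}\setminus\Supp D$ over which the following hold:
\begin{itemize}
\item $\nu$ is an isomorphism, and $(\tX,Z)$ is relatively snc;
\item $f$ is flat with normal fibers, and $\Sigma\setminus\Supp\Delta$ has codimension at least two in each fiber;
\item $\cE$ is locally free with fibers $H^1(X_y,\cO_{X_y})$, and \eqref{eq:eigen} holds on each fiber.
\end{itemize}
The last requirement is met on a general fiber, by the proof of \eqref{eq:eigen}. On $Y^\circ$ put $\delta=\delta(s_D)$.

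In local coordinates $y^1,\dots,y^p$ on $Y^\circ$, write
\[
\theta^i=\theta(y^i),\qquad \Omega=dy^1\wedge\dots\wedge dy^p\wedge\beta .
\]
Then $\theta(u)=\sum\partial_iu\,\theta^i$, and we use this formula also for non-holomorphic $u$. The relative form $\beta$ is logarithmic along $Z$. So a class $a\in H^1(X_y,\cO_{X_y})$ defines
\[
a\beta\in H^1(\tX_y,\omega_{\tX_y}(Z_y))=F^dH^{d+1}(V_y,\C).
\]
This is a holomorphic map from $\cE$ to the flat bundle with fibers $H^{d+1}(V_y,\C)$. Let $\nabla$ be the Gauss--Manin connection.

\begin{lemma}\label{lem:div}
We have $\sum_i\nabla_i(\theta^i\beta)=\delta\beta$.
\end{lemma}

\begin{proof}
The map $V\to X^\circ$ is a local isomorphism, so $V$ inherits a smooth deformation $V_{A'}$. Let $U\subset Y^\circ$ be a small polydisc and $U'\subset U$ a Stein open subset, and put $V'=V\cap\tf^{-1}(U')$.

By $(*_A)$, the section $s_D$ lifts to $\cK_A$ over $U$. The lift has a unique $m$-th root $\Omega_A\in\omega_{V_A/A}$ that reduces to $\Omega$. Likewise, any $u\in\cO_Y(U')$ lifts to a function $u_A$ on $X_A$ over $U'$. The obstruction to lifting $u_A\Omega_A$ to $A'$ is
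\[
(\theta(u)+u\delta)\,\Omega\in H^1(V',\omega_V).
\]
We claim that this class maps to zero in $H^{n+1}(V',\C)$. Indeed, the sequence
\[
0\to\omega_V\to\omega_{V_{A'}/A'}\to\omega_{V_A/A}\to0,
\]
placed in degree $n$, maps to the corresponding sequence of relative de Rham complexes. By the Poincar\'e lemma, the latter is quasi-isomorphic to the sequence of constant sheaves $0\to\C\to A'\to A\to0$. That sequence splits, so its connecting maps vanish.

Now fix $y_0\in U$, and take
\[
U'=\{y\in U: y^i\neq y_0^i\text{ for all }i\},\qquad u=\prod_i(y^i-y_0^i)^{-1}.
\]
The map $V\to Y^\circ$ is a trivial $C^\infty$ bundle over $U$. Let $c$ be a $(d+1)$-cycle in the fiber. For a holomorphic section $a$ of $\cE$, the period $\Pi(a)=\int_c a\beta$ is a holomorphic function. Let $\mathbb T\subset U'$ be a small real $p$-torus centered at $y_0$. Integrating the class above over $\mathbb T\times c$ gives
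\[
0=\int_{\mathbb T}\Bigl(\sum_i\partial_iu\,\Pi(\theta^i)+u\,\Pi(\delta)\Bigr)dy
=\int_{\mathbb T}u\,\Bigl(\Pi(\delta)-\sum_i\partial_i\Pi(\theta^i)\Bigr)dy .
\]
By Cauchy's formula, $\Pi(\delta)=\sum_i\partial_i\Pi(\theta^i)$ at $y_0$. Since $c$ and $y_0$ are arbitrary, the lemma follows.
\end{proof}

Fix a smooth Hermitian metric on $N$, and put $\varphi_0=-\frac1m\log|s_D|^2$ on $Y^\circ$. In coordinates we identify volume forms with functions by means of Lebesgue measure. Hermitian forms are linear in the first variable.

\begin{lemma}\label{lem:metric}
There is a smooth positive definite Hermitian form $h$ on $\cE|_{Y^\circ}$, with values in volume forms, with the following properties.
\begin{enumerate}
\item For every local holomorphic section $a$ of $\cE$, we have $\sum_i\partial_ih(\theta^i,a)=h(\delta,a)$.
\item If $a$ is a holomorphic section of $\cE$ near any point of $Y$, then $e^{\varphi_0}h(a,a)$ is integrable near that point.
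\end{enumerate}
\end{lemma}

\begin{proof}
Let $r$ be the largest number of components of $P$ through a point; in the klt case $r=0$. The strata of $P$ dominate $Y$, so the same number is attained on every fiber over $Y^\circ$. Let $Z^{(r)}$ be the disjoint union of the $r$-fold intersections of components of $Z$, with $Z^{(0)}=\tX$. We use Deligne's mixed Hodge structure on $H^*(V_y)$ and its bigrading $I^{\bullet,\bullet}$, which is functorial and compatible with cup products \cite{Del,PS}.

The map $a\mapsto a\beta$ is injective. Indeed, by \eqref{eq:eigen} it is the composite
\[
H^1(X_y,\cO_{X_y})\subset H^1(X_y,q_*\omega_{\tX_y}(Z_y))\subset H^1(\tX_y,\omega_{\tX_y}(Z_y)).
\]
(This use of the Leray spectral sequence is borrowed from proofs of injectivity theorems; cf.\ \cite{Amb}.)

Also by \eqref{eq:eigen}, $\beta$ spans the $\chi$-part of $F^dH^d(V_y)=\bigoplus_jI^{d,j}$. So $\beta$ lies in a single summand. At most $r$ polar components of $\beta$ pass through any point, and its residue on $Z^{(r)}_y$ is a nonzero holomorphic form of top degree. Therefore $\beta\in I^{d,r}$. The pullback of $a$ to $\tX_y$ is a class of type $(0,1)$, so $a\beta\in I^{d,r+1}$. It follows that $a\mapsto[a\beta]$ embeds $\cE$ in the top Hodge bundle $F^d$ of the variation
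\[
\mathbb H=\gr^W_{d+r+1}H^{d+1}(V_y,\C).
\]

This variation is a subquotient of $H^{d-r+1}(Z_y^{(r)},\C)(-r)$. A K\"ahler form on $\tX$ polarizes the latter, and the Hodge metric is the $L^2$ metric on harmonic forms. Hence $\mathbb H$ has a flat Hermitian form $Q$ that agrees on $F^d$ with the subquotient metric. Define
\[
h(a,b)=Q([a\beta],[b\beta]).
\]
A change of coordinates divides $\beta$ by the Jacobian, so $h$ is well defined with values in volume forms. Property (1) follows from Lemma~\ref{lem:div}, because $Q$ is flat and $[a\beta]$ is holomorphic.

For (2), work over a small Stein neighborhood $U$ of the given point. Represent $q^*a$ by a smooth $\bar\partial$-closed $(0,1)$-form $\hat a$ on $\tf^{-1}(U)$. After shrinking $U$, this form is bounded. The class $[a\beta]$ is represented by $\pm\hat a\wedge\Res\beta$ on $Z_y^{(r)}$, and harmonic representatives minimize the $L^2$ norm. By Fubini's theorem,
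\[
\int_{U\cap Y^\circ}e^{\varphi_0}h(a,a)\le C\sum_S\int_{S\cap\tf^{-1}(U)}e^{\varphi_0}\,|\Res_S\Omega|^2,
\]
where $S$ runs over the strata of $P$ of codimension $r$. Locally on $S$, the integrand is at most a constant times $\prod|z_j|^{-2b_j}$. Here the $z_j$ define the other components of $B$ that meet $S$, and the $b_j$ are their coefficients. By maximality of $r$, all $b_j<1$. So the integrals are finite.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
All integrals are over $Y^\circ$. For a real $(1,1)$-form $\alpha=\sqrt{-1}\sum\alpha_{i\bar j}\,dy^i\wedge d\bar y^j$, put
\[
S(\alpha)=\sum\alpha_{i\bar j}\,h(\theta^i,\theta^j).
\]
This is a globally defined top-degree form, and it is nonnegative if $\alpha\ge0$. For smooth real functions $u$ and $u'$, we have
\begin{equation}\label{eq:leib}
\sum_ih\bigl(\bar\partial_i(u\,\theta(u')),\theta^i\bigr)=h(\theta(u'),\theta(u))+u\,S(\ddbar u').
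\end{equation}

Conjugating Lemma~\ref{lem:metric}(1) and using the Leibniz rule gives
\[
\sum_i\bar\partial_ih(\xi,\theta^i)=\sum_i h(\bar\partial_i\xi,\theta^i)+h(\xi,\delta)
\]
for every smooth section $\xi$ of $\cE$. Hence, if $\xi$ has compact support in $Y^\circ$ and $\varphi$ is smooth and real,
\begin{equation}\label{eq:ibp}
\int e^{\varphi}\sum_ih(\bar\partial_i\xi,\theta^i)=-\int e^{\varphi}h(\xi,\delta+\theta(\varphi)).
\end{equation}

Write $\|\xi\|^2=\int h(\xi,\xi)$ and $\|\xi\|_0=\|e^{\varphi_0/2}\xi\|$. Call $\xi$ \emph{bounded} if, near every point of $Y$, it is a combination with bounded coefficients of holomorphic sections of $\cE$ defined at that point. By Lemma~\ref{lem:metric}(2), bounded sections have $\|\xi\|_0<\infty$.

If $u$ is smooth on an open subset of $Y$, and $z_k$ are the coordinates of a local embedding, then $\theta(u)=\sum(\partial u/\partial z_k)\,\theta(z_k)$. So $\theta(u)$ is bounded there. By \eqref{eq:gauge}, for a local generator $s$ of $N$,
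\[
\delta_0:=\delta+\theta(\varphi_0)=\delta(s)-\tfrac1m\theta(\log|s|^2).
\]
Thus $\delta_0$ is bounded. Moreover, $S(\omega_Y)\le C\sum h(\theta(z_k),\theta(z_k))$ locally, so $\int e^{\varphi_0}S(\omega_Y)<\infty$.

\smallskip
\emph{Step 1: cutoff functions.} By \cite[Lemma~5]{Dem90}, there is a smooth function $\tau\le-1$ on $Y^\circ$ that tends to $-\infty$ along $Y\setminus Y^\circ$ and satisfies $\ddbar\tau\ge-C\omega_Y$. Let $\lambda\colon\mathbb R\to[0,1]$ be smooth and nondecreasing, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$.

For $t\le-1$, put $w_k(t)=\lambda(t+k)/(-t)$. Then $0\le w_k\le1$ and $w_k'\ge w_k^2$. Apply \eqref{eq:leib} and \eqref{eq:ibp} with weight $\varphi_0$ to $\xi_k=w_k(\tau)\theta(\tau)$. This gives
\[
\|\xi_k\|_0^2\le\int e^{\varphi_0}w_k'(\tau)\,h(\theta(\tau),\theta(\tau))
\le C\int e^{\varphi_0}S(\omega_Y)+\|\xi_k\|_0\,\|\delta_0\|_0 .
\]
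So $\|\xi_k\|_0$ is bounded independently of $k$, and therefore $\|\theta(\tau)/\tau\|_0<\infty$. The functions $c_k=\lambda\bigl(2-\frac1k\log(-\tau)\bigr)$ have compact support in $Y^\circ$, increase to $1$, and satisfy
\begin{equation}\label{eq:cut}
\|\theta(c_k)\|_0\le C/k .
\end{equation}

\smallskip
\emph{Step 2: the weighted divergence vanishes.} Since $D$ is pseudo-effective, there is a psh function $\varphi\not\equiv-\infty$ on $Y^\circ$ with $\varphi\le\varphi_0$. The function $v=e^{\varphi/2}$ is nonnegative, psh and locally bounded, so it lies in $W^{1,2}_{\rm loc}$. Put $R=v\delta+2\theta(v)\in L^2_{\rm loc}$. We claim that for every test function $u\ge0$ on $Y^\circ$,
\begin{equation}\label{eq:boch}
\int u\,h(R,R)\le-\operatorname{Re}\int h(R,v\,\theta(u)).
\end{equation}
Both sides are linear in $u$, so we may assume that $u$ is supported in a small coordinate ball.

If $\varphi$ is smooth, then $R=v(\delta+\theta(\varphi))$. Apply \eqref{eq:ibp} to $\xi=u(\delta+\theta(\varphi))$. By \eqref{eq:leib} and the holomorphicity of $\delta$, the right side of \eqref{eq:boch} exceeds the left side by $\int e^\varphi u\,S(\ddbar\varphi)\ge0$.

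In general, regularize $\varphi$ on the ball by convolution. The resulting functions $v_l$ are uniformly bounded, nonnegative and subharmonic, so they are bounded in $W^{1,2}_{\rm loc}$. Thus $v_l\to v$ strongly and $R_l\to R$ weakly in $L^2_{\rm loc}$. The left side of \eqref{eq:boch} is weakly lower semicontinuous and the right side converges. This proves the claim. The same approximation turns \eqref{eq:ibp} into
\begin{equation}\label{eq:ibp2}
\int v^2\sum_ih(\bar\partial_i\xi,\theta^i)=-\int h(v\xi,R).
\end{equation}

Now take $u=c_k^2$ in \eqref{eq:boch}. We get $\|c_kR\|\le2\|v\,\theta(c_k)\|\le2\|\theta(c_k)\|_0$. By \eqref{eq:cut}, $R=0$.

\smallskip
\emph{Step 3: the K\"ahler class.} Since $\theta(\gamma)=0$, after refining the cover we have $\theta(g_{jk})=a_j-a_k$ with $a_j$ holomorphic sections of $\cE$. The sections $\theta(\rho_j)-a_j$ glue to a bounded smooth section $\zeta$ on $Y^\circ$. It satisfies $\sum_ih(\bar\partial_i\zeta,\theta^i)=S(\omega_Y)$. Apply \eqref{eq:ibp2} to $\xi=c_k\zeta$. Since $R=0$, we obtain
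\[
\int c_k\,v^2S(\omega_Y)=-\int v^2h(\zeta,\theta(c_k))\le\|\zeta\|_0\,\|\theta(c_k)\|_0\longrightarrow0 .
\]
As $v>0$ almost everywhere, $S(\omega_Y)=0$. Since $\omega_Y$ and $h$ are positive definite, $\theta=0$ on $Y^\circ$. Then $v\delta=R=0$, so $\theta_N=0$ on $Y^\circ$ as well. Finally, $\cE$ is torsion-free, so both maps vanish on $Y$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Two steps remain: relating $\theta(\gamma)$ to the Hodge condition, and passing from formal to analytic families.

\begin{lemma}\label{lem:hodge}
Assume $(*_A)$ and condition \textup{(2)} of Theorem~\ref{thm:main}. Let $\gamma$ be the class of a K\"ahler form representing $\kappa$. Then $\theta(\gamma)=0$.
\end{lemma}

\begin{proof}
Let $\tk_A\in H^2(Y,A)$ and $\tk_{A'}\in H^2(Y,A')$ be the reductions of $\tk$. By (H3), $\tk_A$ vanishes in $H^2(Y,\cO_{Y_A})$. So it is the image of some $\gamma_A\in H^1(Y,\cO_{Y_A}/A)$. By Lemma~\ref{lem:basic}(2), the map $H^1(Y,\cO_Y/\C)\to H^2(Y,\C)$ is injective. Hence $\gamma_A$ reduces to $\gamma$.

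Choose a $\C$-linear section $\sigma\colon A\to A'$, and consider the exact sequence
\[
0\to\cO_X\oplus A\xrightarrow{(\epsilon,\sigma)}\cO_{X_{A'}}\to\cO_{X_A}/A\to0 .
\]
Its connecting map sends $f^*\gamma_A$ to $(o,f^*\tk_A)$ for some $o\in H^2(X,\cO_X)$. By exactness,
\[
\epsilon\,o+f^*\sigma(\tk_A)=0\quad\text{in }H^2(X,\cO_{X_{A'}}).
\]
Write $\tk_{A'}=\sigma(\tk_A)+\epsilon\kappa'$ with $\kappa'\in H^2(Y,\C)$. By assumption, $f^*\tk_{A'}$ vanishes in the same group. So (H1) gives $o=f^*\kappa'$, and $o$ lies in the image of $H^2(Y,\cO_Y)$.

On the other hand, the connecting map of the displayed sequence under $f_*$ induces a map $\cO_{Y_A}/A\to\cE$. This is reduction modulo $\mathfrak m_A$ followed by $\theta$. By functoriality of the Leray spectral sequence, $o$ lies in the kernel of $H^2(X,\cO_X)\to H^0(Y,R^2f_*\cO_X)$, and the natural map from this kernel to $H^1(Y,\cE)$ sends $o$ to $\pm\theta(\gamma)$. That map kills the image of $H^2(Y,\cO_Y)$. Hence $\theta(\gamma)=0$.
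\end{proof}

\begin{lemma}\label{lem:conv}
If $(*_A)$ holds for every Artinian quotient $A$ of $\cO_{T,0}$, then $f$ deforms over $T$.
\end{lemma}

\begin{proof}
Let $\mathfrak Y\to\Def(Y)$ be the Kuranishi family of $Y$ \cite{Gra}. Morphisms from fibers of $\cX$ to fibers of $\mathfrak Y$ are parametrized by a complex space $\mathfrak H$ over $T\times\Def(Y)$, which is open in a relative Douady space \cite{Pou}. By versality, the compatible maps $X_A\to Y_A$ give a formal section of $\mathfrak H\to T$ through $[f]$. By Artin's approximation theorem \cite{Art}, there is an analytic section through the same point. It gives $\cY$ and $\psi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume (2). Condition $(*_\C)$ holds trivially. By Lemma~\ref{lem:hodge} and Proposition~\ref{prop:main}, $(*_A)$ implies $(*_{A'})$ for every small extension. Hence $(*_A)$ holds for all $A$, and Lemma~\ref{lem:conv} gives (1).

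Assume (1). By (H2), the map $H^2(Y,\C)\otimes\cO_{T,0}\to(R^2\phi_*\cO_\cY)_0$ is a surjection of free modules that commutes with base change. Its kernel therefore surjects onto the kernel of $H^2(Y,\C)\to H^2(Y,\cO_Y)$. The latter contains every K\"ahler class, so each K\"ahler class lifts to some $\tk$ in the former. Pulling back by $\psi$ gives (3). Clearly (3) implies (2).
\end{proof}

We turn to the corollaries.

\begin{proof}[Proof of Corollary~\ref{cor:van}]
If $H^2(X,\cO_X)=0$, then $(R^2\pi_*\cO_\cX)_0=0$, so condition (2) holds. If $H^1(Y,\cE)=0$, then Proposition~\ref{prop:main} applies to every small extension, and we conclude by Lemma~\ref{lem:conv}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:L}]
By the exponential sequence, condition (2) holds with the constant class $\tk=c_1(H)$. So $f$ deforms to $\psi\colon\cX\to\cY$. By (H2) and (H3), $c_1(H)$ vanishes in $(R^2\phi_*\cO_\cY)_0$. Thus it is the Chern class of a line bundle $\mathcal H$ on $\cY$. By (H2) in degree one, we may twist $\mathcal H$ so that $\mathcal H|_Y\cong H$. Then $\mathcal H$ is $\phi$-ample.

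The line bundle $\psi^*\mathcal H\otimes\cL^{-k}$ is trivial on $X$. So it equals $\exp(u)$ for some $u\in(R^1\pi_*\cO_\cX)_0$. After subtracting a class in $H^1(X,2\pi\sqrt{-1}\,\mathbb Z)$, we have $u|_X=0$. Take $\cM=\cL\otimes\exp(u/k)$. If $H^1(X,\cO_X)=0$, then $u=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:can}]
Let $f\colon X\to Y$ be the log canonical model, so that $N$ is ample. Since $\cK$ extends $f^*N$, condition (2) holds with $\tk=c_1(N)$. The proof of Theorem~\ref{thm:main} gives $(*_A)$ for all $A$. So $\cK_A$ is the pullback of a line bundle $N_A$ on $Y_A$. If $H^1(Y,N^k)=0$, then
\[
H^0(X_A,\cK_A^k)=H^0(Y_A,N_A^k)\longrightarrow H^0(Y,N^k)
\]
is surjective for every $A$. By Grauert's comparison theorem, $(\pi_*\cK^k)_0\to H^0(X,f^*N^k)$ is surjective. Both assertions follow, the second by cohomology and base change.
\end{proof}

Theorem~\ref{thm:B} is contained in Theorem~\ref{thm:main}. Theorem~\ref{thm:A} is the case $D=0$ of Corollaries~\ref{cor:van} and~\ref{cor:L}, since a klt pair has no lc centers.

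\section{Fibrations that do not deform}\label{sec:3}

\begin{question}\label{q}
Does Theorem~\ref{thm:A} hold for log canonical Calabi--Yau varieties? Can any of the geometric hypotheses of Setup~\ref{setup} be dropped?
\end{question}

We answer the first question in the negative. We also show that pseudo-effectivity, relative triviality, and the existence of $\cK$ are all needed. Every example is built from the following classical family (cf.\ \cite[\S6.1]{LP}).

\begin{example}[Pseudo-effectivity]\label{ex:nine}
Let $C\subset\bP^2$ be a smooth member of a general pencil of cubics. Move one of the nine base points along $C$, with parameter $t$ in a disc $T$, and let $S_t$ be the blow-up of the nine points. The strict transform $C_t$ of $C$ lies in $|-K_{S_t}|$. For small $t\ne0$ its normal bundle is nontrivial of degree zero, so $h^0(S_t,-K_{S_t})=1$.

The surface $S_0$ has an elliptic fibration $g\colon S_0\to\bP^1$ with $K_{S_0}=g^*\cO(-1)$, and $H^1(\cO_{S_0})=H^2(\cO_{S_0})=0$. Suppose that $g$ deformed. Its target would be $\bP^1\times T$. Since line bundles on $S_0$ extend uniquely, $\cO(1)$ would pull back to $-K_{S_t}$. This contradicts $h^0(S_t,-K_{S_t})=1$. So $D$ must be assumed pseudo-effective.
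\end{example}

\begin{example}[A log canonical Calabi--Yau threefold]\label{ex:lc}
Let $\sigma_t\in H^0(S_t,-K_{S_t})$ be an equation of $C_t$, holomorphic in $t$. Let $w_t\colon X_t\to S_t$ be the Weierstrass fibration
\[
y^2z=x^3+\sigma_t^6z^3
\]
with fundamental line bundle $-K_{S_t}$. These threefolds form a flat projective Gorenstein family, with $K_{X_t}\sim0$ and $R^1w_{t*}\cO_{X_t}=\omega_{S_t}$. Therefore
\[
H^i(X_t,\cO_{X_t})=H^i(S_t,\cO_{S_t})\oplus H^{i-1}(S_t,\omega_{S_t})=0\qquad(i=1,2).
\]
The singular locus of $X_t$ is the curve $x=y=\sigma_t=0$. Along it, $X_t$ is locally the product of a disc with the simple elliptic singularity $y^2=x^3+\sigma^6$. So $X_t$ is normal and log canonical, and this curve is its only lc center.

The fibration $f=g\circ w_0\colon X_0\to\bP^1$ contracts the lc center, and all other hypotheses of Setup~\ref{setup} hold. For small $t\ne0$ we have $h^0(X_t,-w_t^*K_{S_t})=1$. By the argument of Example~\ref{ex:nine}, $f$ does not deform. Thus both parts of Theorem~\ref{thm:A} fail for $X_0$.
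\end{example}

\begin{example}[Relative triviality]
Let $H_t$ be a sufficiently ample line bundle on the family $S_t$. Let $w_t\colon X_t\to S_t$ be a family of double covers branched along smooth members of $|2H_t|$. Then $K_{X_t}$ is ample and $H^1(X_t,\cO_{X_t})=0$. The line bundle $-w_t^*K_{S_t}$ extends the pullback of $\cO(1)$ under the fibration $f=g\circ w_0$. So condition (2) of Theorem~\ref{thm:main} holds. However, for small $t\ne0$,
\[
h^0(X_t,-w_t^*K_{S_t})=h^0(S_t,-K_{S_t})+h^0(S_t,-K_{S_t}-H_t)=1 .
\]
Hence $f$ does not deform. So it is not enough that $K_X$ be pseudo-effective; it must also come from $Y$.
\end{example}

\begin{example}[Flatness is not enough]
That klt Calabi--Yau surfaces can have flat deformations which are not Calabi--Yau is observed in \cite{Kol15}. Such a deformation can also destroy a fibration. Blow up the nodes of two singular fibers of $g$ to get a surface $\widehat S_0$. The strict transforms $C_1$ and $C_2$ of these fibers are disjoint $(-4)$-curves, and $2K_{\widehat S_0}+C_1+C_2\sim0$. Contracting them gives a klt surface $X$ with $2K_X\sim0$ and $H^2(X,\cO_X)=0$, to which $g$ descends.

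Blowing up two sections of the family $S_t$ through the nodes gives a deformation $\widehat S_t$ of $\widehat S_0$. Since $X$ has rational singularities, this deformation blows down to a flat deformation of $X$ \cite[11.4]{KM92}. If the fibration of $X$ deformed along it, then so would the fibration of $\widehat S_0$. This is again impossible, because $h^0(S_t,-K_{S_t})=1$. So the line bundle $\cK$ cannot be omitted from the definition of a deformation of a pair.
\end{example}

\end{document}
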